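\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}
\title{Nearly Neighborly Path Systems\\ Determine Metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{metrizable} if each of its consistent path systems consists of shortest paths for some positive edge lengths. The known structure theorems apply this hypothesis to systems that may leave most edges unused. We prove that it suffices to assume it for systems that use every edge, apart from edges at one vertex and a bounded number of others. Neither exception can be removed. For graphs of girth at least five no exception is needed, which characterizes the \emph{neighborly metrizable} graphs of such girth. We also show that neighborly metrizable graphs with no $K_{t,t}$ subgraph have bounded treewidth.
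\end{abstract}

\section{Introduction}
Give the edges of a connected graph generic positive lengths. The shortest paths then form a \emph{consistent path system}: one path is chosen for each pair of vertices, and subpaths of chosen paths are chosen. Cizma and Linial \cite{CL} called a graph \emph{metrizable} if, conversely, each consistent path system in it consists of shortest paths for some positive lengths. Chudnovsky, Cizma and Linial \cite{CCL} proved that large $2$-connected metrizable graphs are built from a few basic graphs. Wang \cite{W} then determined the metrizable theta graphs, and Liu, Zhang and Li \cite{LZL} completed the classification.

The conclusion of the structure theorem is therefore now exact. In this paper we weaken its hypothesis. The existing proofs find a subdivision of a small non-metrizable graph and discard all other edges among its vertices. They do not address \emph{neighborly} systems, in which every edge is a chosen path, and \cite{CCL} asks for the graphs whose neighborly systems all come from a metric. Complete graphs have this property, so in general some edges must be discarded. We show that the edges at one vertex and a bounded number of others always suffice, and that both kinds are needed. We answer the question of \cite{CCL} for graphs of girth at least five. For general graphs we do not answer it, but we show that large complete bipartite subgraphs are the only source of large treewidth.

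\section{Preliminaries and Overview}
Graphs are finite and simple. A \emph{system} in a connected graph $G$ means a consistent path system, and $P_{uv}$ denotes its $uv$-path. A system is \emph{metric} if some positive edge weights make all its paths shortest, with ties allowed. It \emph{omits} the edge $uv$ if $P_{uv}\ne uv$. No chosen path uses an omitted edge, so such edges can be given huge weights and do not affect whether the system is metric. A system is \emph{neighborly} if it omits no edge, and then all its paths are induced. The graph is \emph{neighborly metrizable} if all its neighborly systems are metric.

A \emph{chord} of a subgraph $H$ is an edge outside $H$ with both ends in $H$. A \emph{hole} is an induced cycle. A path of length at least $2$ is \emph{flat} if its inner vertices have degree $2$, and an edge joining the ends of a flat path is \emph{compliant}. The \emph{theta} $\Theta_{a,b,c}$ has two \emph{poles} joined by three internally disjoint \emph{arms} of lengths $a,b,c\ge2$. The graph $V_{p,q}$ is obtained from a pentagon $v_1v_2v_3v_4v_5$ by adding a flat $v_1v_3$-path $A$ of length $p$ and a flat $v_2v_4$-path $B$ of length $q$. We use the following results.

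\begin{proposition}[\cite{CL}]\label{p:CL}
Metrizability is closed under topological minors and is characterized by finitely many forbidden topological minors. A graph is metrizable if and only if its blocks are. Outerplanar graphs are metrizable. If $e$ is compliant in $G$, then $G$ is metrizable if and only if $G-e$ is.
\end{proposition}

\begin{proposition}[{\cite{W}, \cite[Theorem 4.4]{LZL}}]\label{p:pos}
The graphs $\Theta_{2,b,c}$, $\Theta_{3,3,3}$ and $V_{p,q}$ are metrizable.
\end{proposition}

Here is our main result.

\begin{theorem}\label{t:main}
There is an absolute constant $k$ such that every connected non-metrizable graph $G$ has a vertex $v$ and a non-metric system that omits at most $k$ edges of $G-v$.
\end{theorem}

Thus the classification in \cite{LZL} holds under a weaker hypothesis. So does the main theorem of \cite{CCL}, which is the following statement for metrizable $G$.

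\begin{corollary}\label{c:main}
Let $G$ be $2$-connected, with at least $11$ vertices and no compliant edges. Suppose that, for each vertex $v$, every system in $G$ that omits at most $k$ edges of $G-v$ is metric. Then $G$ is $K_{2,n}$ or a subdivision of $K_{2,3}$, $K_4$, $W_4$ or $K_5-e$.
\end{corollary}

Up to the value of $k$, Theorem~\ref{t:main} is best possible.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[(i)]
\item For $n\ge7$ the graph $K_n$ is non-metrizable, but every system in it whose omitted edges share a vertex is metric.
\item For every $k$ there is a non-metrizable graph in which every system that omits at most $k$ edges is metric.
\end{enumerate}
\end{theorem}

Without short cycles, no edge has to be omitted.

\begin{theorem}\label{t:girth}
For a connected graph $G$ of girth at least $5$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is neighborly metrizable.
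\item $G$ is metrizable.
\item Every $2$-connected block of $G$ can be reduced, by successively deleting compliant edges, to a cycle, $\Theta_{2,b,c}$, $\Theta_{3,3,3}$ or $V_{p,q}$.
\end{enumerate}
\end{theorem}

The bound on the girth is sharp. The graph $K_{n,n}$ is non-metrizable for $n\ge4$, while unit weights make all its induced paths shortest. It also shows that the extra hypothesis in our last result is necessary.

\begin{theorem}\label{t:tw}
For every $t$, the neighborly metrizable graphs with no $K_{t,t}$ subgraph have bounded treewidth.
\end{theorem}

A certificate of non-metrizability involves only a few paths. Our method rests on the observation that only the chords of these paths need to be omitted. All other edges can be absorbed into the system. We take the certificates from \cite{CL,CCL}, and the work lies in placing them so that their paths have few chords.

Section 3 develops this method and the structural lemmas. Section 4 proves the four theorems, and Section 5 lists open questions. The appendix reproduces the certificates that we use.

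\section{Lemmas}
Neighborly systems extend from induced subgraphs \cite{CL}. We need a version for arbitrary subgraphs.

\begin{lemma}\label{l:extend}
Let $\mathcal P$ be a system in a connected subgraph of a connected graph $G$. Then $G$ has a neighborly system containing every path of $\mathcal P$ that is induced in $G$.
\end{lemma}
\begin{proof}
Attach the missing vertices one at a time as leaves, routing all paths from a new leaf through its neighbor. This extends $\mathcal P$ to a system in $G$.

Suppose that it omits $uv$. Every chosen path through both $u$ and $v$ contains $P_{uv}$, and we \emph{shortcut} it by replacing $P_{uv}$ with the edge $uv$. A subpath of a resulting path contains both $u$ and $v$ exactly when the old path with the same ends did, so consistency is preserved. Paths that are induced in $G$, including single edges, do not change. Repeat until no edge is omitted.
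\end{proof}

In particular, connected induced subgraphs of a neighborly metrizable graph are neighborly metrizable.

A \emph{pattern} is a graph with a set of induced \emph{critical paths} that belong to a common system and are not simultaneously shortest under any positive weights. The appendix lists patterns $Z_1,Z_2,Z_3,Z_4,Z_6,Z_9,Z_{13},Z_{14},Z_{15}$, and we use its vertex labels throughout.

A subdivision of a pattern is again a pattern, by the argument of \cite{CL}. Indeed, let $z$ subdivide $xy$, and subdivide the chosen paths accordingly. Let $P_{zv}$ be the part of $P_{xv}$ that starts at $z$ if $z\in P_{xv}$, and $zP_{xv}$ otherwise. This is a system. Weights that made its critical paths shortest would, on adding the weights of $xz$ and $zy$, do the same in the original pattern.

A \emph{copy} of a graph $Z$ in $G$ is a subgraph that is a subdivision of $Z$. The paths replacing the edges of $Z$ are its \emph{segments}. A copy of a pattern is \emph{clean} if its critical paths are induced in $G$. Induced copies are clean.

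\begin{lemma}\label{l:clean}
Let a connected graph $G$ contain a copy of a pattern, and let $F$ be the set of chords of its critical paths. Then $G$ has a non-metric system that omits exactly $F$. In particular, a neighborly metrizable graph contains no clean copy of a pattern.
\end{lemma}
\begin{proof}
The graph $G-F$ is connected and contains the copy, and the critical paths are induced in it. Apply Lemma~\ref{l:extend} to $G-F$.
\end{proof}

We need one variant of $Z_{15}=\Theta_{3,3,4}$. Take a subdivision of it, and add an edge from $9$ to a vertex $x\ne7$ of the segment $17$. Shortcut the system along this edge. The only critical path that changes is $51789$. Making the same change in the rival path $31789$ leaves the sum of the inequalities in the appendix unchanged, so we again have a pattern. We call $x9$ a \emph{harmless chord}.

A \emph{bracelet} consists of two cycles, each divided by two \emph{poles} into two arcs of length at least $2$, and two disjoint paths called \emph{rails}. Each rail joins a pole of the first cycle to a pole of the second, and there are no further intersections. A rail may be \emph{trivial}, that is, a single vertex. A bracelet is a subdivision of
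\begin{itemize}
\item $Z_1$, if both rails are trivial and some arc has length at least $3$;
\item $Z_2$, if exactly one rail is trivial;
\item $Z_{13}$, if no rail is trivial and some rail has length at least $2$;
\item $Z_{14}$, if no rail is trivial and some arc has length at least $3$.
\end{itemize}
In $Z_1$, $Z_2$ and $Z_{14}$, each critical path meets only one rail.

Following \cite{CCL2}, an \emph{$xy$-halo} is a cycle with two disjoint, possibly trivial, paths from $x$ and $y$ to two nonconsecutive vertices of the cycle. The next lemma and its proof are essentially from that paper.

\begin{lemma}\label{l:halo}
Let $H$ be $2$-connected with no compliant edges. Let $H_1\subseteq H$ contain an $xy$-path and all edges of $H$ that meet $V(H_1)\setminus\{x,y\}$. Then $H_1$ is an $xy$-path or contains an $xy$-halo.
\end{lemma}
\begin{proof}
Let $W$ be a longest $xy$-path in $H_1$. A vertex of $H_1$ outside $W$ has two paths to $W$ that meet only in that vertex. They lie in $H_1$, and their ends are nonconsecutive on $W$ by maximality, so we get a halo.

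Suppose instead that $W$ spans $H_1$ and $H_1\ne W$. Take a chord of $W$ in $H_1$ whose ends are closest on $W$. It is not compliant, so another chord crosses it. Write these chords as $ac$ and $bd$, with $a,b,c,d$ in order along $W$. The cycle $aWbdWca$ and the paths $xWa$ and $dWy$ form a halo.
\end{proof}

The next three lemmas concern girth at least $5$. An \emph{ear} of an induced subgraph $H$ is a path $R$ of length at least $2$ that meets $H$ exactly in its ends, such that $H\cup R$ is induced. If its ends $x,y$ are adjacent, it is an ear \emph{on the edge $xy$}. Otherwise it is \emph{wide}.

\begin{lemma}\label{l:basic}
Let $G$ be neighborly metrizable, of girth at least $5$.
\begin{enumerate}[(a)]
\item No vertex has three neighbors on a hole.
\item Every bracelet in $G$ has a chord that does not join its two rails.
\item Every induced theta is $\Theta_{3,3,3}$ or $\Theta_{2,b,c}$ with $b,c\ge3$. If it has an ear on an edge of one arm, then another arm has length $2$.
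\item Every induced subdivision of $K_4$ is $V_{p,q}$ with $p,q\ge3$. It has no ear on an edge of the pentagon $v_1\dots v_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part, a counterexample yields a clean copy of a pattern.

(a) Label the vertex $8$, and label three of its neighbors $1,3,6$ in cyclic order. Let $2$ immediately follow $1$ on the hole, let $4,5$ immediately follow $3$, and let $7$ immediately follow $6$. By the girth assumption, $2,4,5,7$ are not adjacent to $8$. This copy of $Z_6$ is clean.

(b) Some arc has length at least $3$, so use $Z_1$, $Z_2$ or $Z_{14}$.

(c) Any other theta of girth at least $5$ is a subdivision of $Z_{15}$. Now let an ear lie on the edge $xy$ of an arm, where $y$ is not a pole, and suppose that the other arms have length at least $3$. Replace $xy$ with the ear, label $y$ by $9$, and put $7,8$ inside the ear. The only chord of this copy of $Z_{15}$ is $xy$, and it is harmless.

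(d) Let $L$ be the set of subdivided edges of $K_4$. By the girth assumption, $L$ meets every cycle. If $L$ contains a $4$-cycle, we have an induced copy of $Z_9$. If it contains a triangle but no $4$-cycle, it has at most one further edge. Some edge of the triangle then lies in a second triangle with no other edge of $L$. That edge is replaced by a path of length at least $3$, giving an induced copy of $Z_6$.

So $L$ is a forest meeting every cycle of $K_4$, that is, a path with three edges. Each of its end edges lies in a triangle with no other edge of $L$. Thus the graph is $V_{p,q}$ with $p,q\ge3$, except that $v_1v_5v_4$ may be replaced by a longer path $M$. Suppose that it is. Delete $v_2v_3$ to obtain a copy of $Z_{15}$ with
\[
1=v_1,\quad 2=v_4,\quad 7=v_2,\qquad 3,4\text{ inside }A,\quad 5,6\text{ inside }M,\quad 8,9\text{ inside }B.
\]
The vertex $v_3$ lies inside the segment $42$, which no critical path through $7$ uses. So the copy is clean, and $M$ cannot exist.

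Let $\Theta_A$ and $\Theta_B$ be the induced thetas formed by the pentagon with $A$ and with $B$. Applying (c) to them excludes ears on $v_1v_2$, $v_2v_3$ and $v_3v_4$. By symmetry it remains to consider an ear $R$ on $v_1v_5$. Delete $v_1v_5$ and $v_2v_3$ to obtain a copy of $Z_{15}$ with
\[
1=v_1,\ \ 2=v_4,\ \ 3=v_2,\ \ 9=v_5,\quad 4\text{ inside }B,\ \ 5,6\text{ inside }A,\ \ 7,8\text{ inside }R.
\]
The chord $v_1v_5$ is harmless. The vertex $v_3$ lies inside the segment $62$, which no critical path through $3$ uses.
\end{proof}

\begin{lemma}\label{l:wide}
Let $G$ be as in Lemma~\ref{l:basic}, let $H$ be a $2$-connected induced subgraph, and let $D$ be a connected vertex set outside $H$. Suppose that $D$ has two nonadjacent neighbors in $H$, and that no vertex of $D$ has three neighbors in $H$. Then $H$ has a wide ear with interior in $D$.
\end{lemma}
\begin{proof}
A vertex with two neighbors in $H$ gives a wide ear, so assume that each vertex of $D$ has at most one. Choose a shortest path $R$ with interior in $D$ and distinct nonadjacent ends $x,y\in H$. It is induced. If it is not an ear, some inner vertex has a neighbor $z\in H-\{x,y\}$. That inner vertex is adjacent to neither $x$ nor $y$, so by minimality $z$ is adjacent to both. There is only one such $z$, as $G$ has no $4$-cycle. Now $R$ and a shortest $xy$-path in $H-z$ form a hole containing three neighbors of $z$, contrary to Lemma~\ref{l:basic}(a).
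\end{proof}

\begin{lemma}\label{l:ears}
Let $G$ be as in Lemma~\ref{l:basic}.
\begin{enumerate}[(a)]
\item A wide ear of an induced theta has length at least $3$, and its union with the theta is some $V_{p,q}$. It joins inner vertices of two arms of lengths $2$ and $3$. No outside vertex has two neighbors in the theta.
\item An induced $V_{p,q}$ has no wide ear, and no outside vertex has three neighbors in it.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A wide ear with both ends on one arm, poles included, creates an induced bracelet. So it joins inner vertices of two arms and creates an induced subdivision of $K_4$, which is some $V_{p,q}$. The ear and the third arm subdivide opposite edges of $K_4$. Hence they are $A$ and $B$, and the other two arms form the pentagon.

It follows that no outside vertex has exactly two neighbors in the theta. A vertex with more has exactly one inside each arm, by Lemma~\ref{l:basic}(a). This gives an induced subdivision of $K_{3,3}$. It is a proper subdivision by the girth assumption, so it is a copy of $Z_3$.

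(b) The second assertion follows by applying (a) to $\Theta_A$ and $\Theta_B$. Let $R$ be a wide ear. If it joins the interiors of $A$ and $B$, we get an induced copy of $Z_3$. If both ends lie on the pentagon, then (a) for $\Theta_A$ makes $v_2$ an end, and (a) for $\Theta_B$ makes $v_3$ an end. But these are adjacent.

By symmetry, both ends therefore lie in $\Theta_A$, and one lies inside $A$. By (a), $A=v_1xyv_3$, and $R$ has length at least $3$ and joins $v_2$ to $x$ or $y$.

If $R$ ends at $y$, the induced theta with arms $v_2v_3y$, $v_2v_1xy$ and $R$ has the ear $Bv_3$ on the edge $v_2v_3$. This contradicts Lemma~\ref{l:basic}(c). If $R$ ends at $x$, delete $v_2v_3$ to obtain a copy of $Z_6$ with
\[
1=v_4,\ \ 2=y,\ \ 3=x,\ \ 6=v_2,\ \ 8=v_1,\qquad 4,5\text{ inside }R,\quad 7\text{ inside }B.
\]
The vertex $v_3$ lies inside the segment $12$, which no critical path through $6$ uses. So the copy is clean, a contradiction.
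\end{proof}

The last two lemmas serve Theorem~\ref{t:tw}. The use of a minimal connected set below is in the spirit of Davies \cite{Da}.

\begin{lemma}\label{l:dominate}
For all $t,d$ there is an $n$ with the following property. Let $G$ be neighborly metrizable with no $K_{t,t}$ subgraph. Let $S$ be an independent set of at least $n$ neighbors of a vertex $u$. Let $B$ be a connected vertex set, disjoint from $N[u]$, in which each vertex of $S$ has a neighbor. Then some vertex of $B$ has at least $d$ neighbors in $S$.
\end{lemma}
\begin{proof}
Suppose that no vertex does. We bound $|S|$ in terms of $t$ and $d$. Take $B$ minimal. Then each non-cut vertex of $G[B]$ has a \emph{private neighbor} in $S$, meaning one with no other neighbor in $B$.

Let $R\subseteq B$ be connected, and let $W\subseteq B\setminus R$ consist of vertices with a neighbor in $R$. We give each $w\in W$ a \emph{tail}, which is an induced path from $w$ to $S$. If $w$ is a non-cut vertex, use the edge to a private neighbor. Otherwise take a component of $G[B]-w$ that misses $R$. It contains a non-cut vertex of $G[B]$. Follow a shortest path from $w$ to that vertex, and then step to a private neighbor. The components used miss $W$, are disjoint, and have no edges between them. So the tails are disjoint, and only the first vertex of a tail can have a neighbor in $R$ or on another tail.

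If a vertex of $B$ has four independent neighbors in $B$, their tails and $u$ give an induced copy of $Z_1$. Since $G$ has no $K_{2t}$, Ramsey's theorem gives $\Delta=\Delta(t,d)$ such that each vertex of $B$ has fewer than $\Delta$ neighbors in $B\cup S$.

Now let $R$ be an induced path in $B$. Let $W$ be an independent set of neighbors of $R$, contained either in $S$ or in $B\setminus R$. We claim that $|W|\le\Delta+1$. Otherwise, shorten $R$ as long as every vertex of $W$ keeps a neighbor on it. There are then distinct $x,z\in W$ whose only neighbors on $R$ are its first and last vertex, respectively. Choose $p\in W\setminus\{x,z\}$ whose first neighbor $\beta$ on $R$ is as late as possible. Some $y\in W\setminus\{x,z\}$ is not adjacent to $\beta$. It has a neighbor before $\beta$, and we let $\alpha$ be the last such neighbor. The paths $xRz$ and $y\alpha R\beta p$ are induced. Extend them along tails if $W\subseteq B$, and add $u$. This is a clean copy of $Z_2$, with $1=u$, $3=\alpha$, $4=\beta$, and with the two extended paths as $2345$ and $6347$. The claim follows.

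By Ramsey's theorem, each induced path in $B$ has at most $N=N(t,d)$ outside neighbors in $B\cup S$. Paths from the root of a breadth-first tree of $G[B]$ are induced, so each passes at most $N$ branching vertices. Hence $\Delta^N$ such paths cover $B$, and $|S|\le N\Delta^N$.
\end{proof}

\begin{lemma}\label{l:many}
For every $t$ there is a $q$ such that, in a neighborly metrizable graph with no $K_{t,t}$ subgraph, no two vertices $u,v$ are joined by $q$ internally disjoint induced paths of length at least $3$.
\end{lemma}
\begin{proof}
Suppose that there are very many such paths. Let $s_i$ be the neighbor of $u$ on the $i$th path, and let $B_i$ be the rest of its interior. By Ramsey's theorem, we may pass to a large subfamily, suitably ordered, in which the $s_i$ are independent and one of the following holds.

First, no $s_i$ has a neighbor in $B_j$ for $j\ne i$. Then $B=\{v\}\cup\bigcup_iB_i$ contradicts Lemma~\ref{l:dominate} with $d=2$.

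Second, $s_i$ has a neighbor in $B_j$ whenever $i<j$. Apply Lemma~\ref{l:dominate} to the last $t$ sets $B_j$ in turn. Start with all the earlier $s_i$, and each time keep only those adjacent to the vertex found. This gives $t$ vertices with $t$ common neighbors, a contradiction.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a connected induced subgraph of $G$ has a non-metric system omitting exactly $F$. Lemma~\ref{l:extend}, applied to $G-F$, gives such a system in $G$. We may therefore assume that
\begin{equation}\label{e:span}
\text{every non-metrizable subgraph of $G$ is spanning.}
\end{equation}
Let $\mathcal Z$ consist of $Z_2$, $Z_{13}$ and the forbidden topological minors of Proposition~\ref{p:CL}. Let $h$ be the largest number of edges of a member, and put $m=h+14$.

Consider any copy $H\subseteq G$ of a member of $\mathcal Z$ such that $H$ is $2$-connected and has no compliant edges. By \eqref{e:span}, $H$ is spanning and its segments are induced in $G$. A \emph{comb} is a set of chords $q_1r_1,\dots,q_mr_m$ of $H$, where $q_1,\dots,q_m$ are distinct inner vertices of one segment, in order, and either
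\begin{itemize}
\item $r_1=\dots=r_m=r$ (a \emph{fan}), or
\item $r_1,\dots,r_m$ are distinct inner vertices of another segment, in order (a \emph{ladder}).
\end{itemize}
A large set of edges contains a large star or a large matching, and $H$ has at most $h$ segments. By the pigeonhole principle and the Erd\H os--Szekeres theorem, there is a constant $k_0$ such that any set of more than $k_0$ chords contains a comb. We prove the theorem with $k=k_0+8$.

\medskip\noindent
\emph{Claim. Given a comb, either the theorem holds for $G$, or $H$ contains a bracelet with all the $q_i$ on one rail and all the $r_i$ on the other.}

\smallskip
Form $H^-$ from $H$ by deleting the vertices strictly between $q_1$ and $q_m$ on their segment. For a ladder, also delete those strictly between $r_1$ and $r_m$. For a fan, also delete $r$.

Suppose that the comb is a ladder and that $H^-$ has a path from $\{q_1,r_1\}$ to $\{q_m,r_m\}$. By symmetry, a shortest one starts at $q_1$ and avoids $r_1$. Extend it along the segments to $q_2$ at one end, and to $q_5$ or $r_5$ at the other. Together with the cycle $q_2\dots q_5r_5\dots r_2q_2$, it forms a theta whose arms have length at least $3$, one of them at least $4$. This copy of $Z_{15}$ avoids $r_1$, contrary to \eqref{e:span}.

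Suppose that the comb is a fan and that $H^-$ has a $q_1q_m$-path. Then $G-r$ has a cycle $C$ through at least $14$ neighbors of $r$. Any cycle of $G-r$ through seven neighbors of $r$ forms a copy of $Z_6$ with three edges at $r$, so it spans $G-r$. A chord of $C$ would give a shorter such cycle. Hence $G-r=C$. All chords of the copy of $Z_6$ meet $r$, and Lemma~\ref{l:clean} proves the theorem with $v=r$.

In the remaining cases, $H$ has two sides $H_1$ and $H_2$. For a ladder, $H_1$ is the union of the components of $H^-$ that meet $\{q_1,r_1\}$. For a fan, it is the subgraph of $H$ induced by $r$ and the component of $H^-$ containing $q_1$. Define $H_2$ in the same way from $q_m,r_m$. The sides are disjoint, except for $r$ in the case of a fan. Only $q_1$ and $r_1$ attach $H_1$ to the rest of $H$. Since $H-q_2$ is connected, $H_1$ contains a $q_1r_1$-path.

If $H_1$ is just this path, it lies on a flat path of $H$ from $q_m$ to $r_m$. Shortening the latter by the chord $q_2r_2$ leaves it with more than $h$ edges. We obtain a copy of the same member of $\mathcal Z$ that avoids $q_1$, contrary to \eqref{e:span}. So $H_1$ contains a $q_1r_1$-halo, by Lemma~\ref{l:halo}. Likewise $H_2$ contains a $q_mr_m$-halo. Joining the halos through the deleted parts proves the claim.

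\medskip
First take $H$ to be a minimal non-metrizable subgraph of $G$. By Proposition~\ref{p:CL}, it is a $2$-connected copy of a member of $\mathcal Z$ with no compliant edges. By minimality, a non-metric system in $H$ uses all its edges. If $H$ has at most $k_0$ chords, this system proves the theorem. Otherwise, by the claim, we may assume that $G$ contains a bracelet with a rail of length at least $2$.

Now take $H$ to be this bracelet. It is a copy of $Z_2$ or $Z_{13}$, so the claim applies to it too. It contains no other bracelet, since its proper subgraphs have cycle rank less than $3$. We may thus assume that every comb joins the two rails. Consequently, \emph{at most $k_0$ chords of $H$ do not join the two rails.}

If $H$ is a copy of $Z_2$, no critical path meets both rails, and Lemma~\ref{l:clean} finishes the proof.

Let $H$ be a copy of $Z_{13}$, and direct both rails away from the same cycle. Call a rail \emph{heavy} if one of its first two vertices has at least five neighbors on the other rail. One of these neighbors is then neither the last vertex of that rail nor among its first three. If both rails were heavy, we could exchange their final parts along two such chords. This would give a copy of $Z_{13}$ avoiding the third vertex of each rail, contrary to \eqref{e:span}. If one rail is heavy, the other has length at least $4$. In all cases, some rail of length at least $2$ is not heavy.

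Label the first two vertices of that rail $3,4$ and its last vertex $5$. The only critical paths that meet both rails are $43817$ and $1765$. Their chords between the rails are incident with $3$, $4$ or $5$, and at most eight of these are incident with $3$ or $4$. Lemma~\ref{l:clean} proves the theorem with $v=5$.
\end{proof}

For the next proof we place vertices according to the difference of their distances from two terminals, as in \cite{W,LZL}. We then correct the weights by cuts of the kind used in \cite{CL2} to define reducible systems.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(i) The graph $K_n$ contains $Z_1$. After deleting edges at one vertex, all induced paths have length at most $2$, so unit weights make them shortest.

(ii) Let $m=k+2$. Take disjoint paths $T=t_0\dots t_m$ and $U=u_0\dots u_m$, and write $a=u_m$ and $b=t_m$. Add \emph{twins} $x_1,x_2$ adjacent to $a$ and $t_0$, and twins $y_1,y_2$ adjacent to $b$ and $u_0$. This is a subdivision of $Z_{13}$. Let $G$ be obtained from it by adding the \emph{spokes} $at_i$ and $bu_i$ for $0<i<m$. Then $G$ is non-metrizable.

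In $G-y_2$ we can delete $bu_1,\dots,bu_{m-1},at_{m-1},\dots,at_1$ in this order as compliant edges, leaving some $\Theta_{2,2,c}$. So $G$ minus any twin is metrizable. If $e$ is not a spoke, each block of $G-e$ misses a twin, so $G-e$ is metrizable. It remains to consider a system that omits only spokes, and at most $k$ of them. Delete the omitted spokes. We have a neighborly system $\mathcal P$, and at least one spoke survives at each of $a$ and $b$. We show that $\mathcal P$ is metric.

\medskip\noindent\emph{Step 1: removing the twins.}
Form $O$ by deleting the four twins. Add the edge $at_0$ if $P_{at_0}$ passes through some $x_i$, and the edge $bu_0$ if $P_{bu_0}$ passes through some $y_i$. Then $\mathcal P$ gives a system in $O$. The graph $O$ is outerplanar, with cyclic order $t_0,\dots,t_m,u_0,\dots,u_m$.

For $x\in\{x_1,x_2\}$, let $S_x$ be the set of $v\in V(O)$ for which $P_{xv}$ starts with $xt_0$. In $O$, the path $P_{t_0v}$ lies in $S_x$ for $v\in S_x$, and $P_{av}$ avoids $S_x$ for $v\notin S_x$. So $S_x$ and its complement are connected. Hence $S_x$ is an initial segment of the above order, containing $t_0$ but not $a$. Symmetrically, for $y\in\{y_1,y_2\}$, the vertices reached through $yu_0$ form an initial segment $S_y$ of $u_0,\dots,u_m,t_0,\dots,t_m$.

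Call $I\subseteq V(O)$ \emph{convex} if each chosen path of $O$ has at most one edge between $I$ and its complement. We check that $S_x$ is convex.
\begin{itemize}
\item If $S_x=\{t_0,\dots,t_j\}$ with $j<m$, it is the vertex set of a chosen path. A chosen path that enters and leaves it does so through $a$ and $t_{j+1}$. This is impossible, since $P_{at_{j+1}}$ avoids $S_x$.
\item If $S_x=T$, then $T$ and $U$ are both chosen paths.
\item Let $S_x=T\cup J$ with $J=\{u_0,\dots,u_j\}$. Its complement is a chosen path. For $v\in J$, the path $P_{t_0v}$ begins with $T$, so chosen paths from $T$ to $S_x$ stay in $S_x$. If a chosen path with both ends in $J$ left $S_x$, then $P_{bu_j}$ would contain $u_{j+1}$, which we have just excluded.
\end{itemize}
There is also a convex initial segment $I_0\subsetneq T$ that contains $t_0$ and lies in both $S_{x_1}$ and $S_{x_2}$. If the smaller of these two sets misses $b$, take that set. Otherwise $T$ is a chosen path, and we take $\{t_0,\dots,t_{i-1}\}$ for a surviving spoke $at_i$. The argument of the first case applies, since $P_{at_i}=at_i$.

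\medskip\noindent\emph{Step 2: a linear problem.}
Consider nonnegative weights on $O$ that make all chosen paths shortest. Let $d$ be their distance function, and put
\[
\varphi(v)=d(t_0,v)-d(a,v),\qquad \psi(v)=d(u_0,v)-d(b,v).
\]
A \emph{solution} consists of such weights and real numbers $\xi_x,\eta_y$, one for each twin, satisfying
\begin{align}
\varphi(v)\le\xi_x\le\varphi(v')&\qquad\text{for }v\in S_x,\ v'\notin S_x,\label{e:x}\\
\psi(v)\le\eta_y\le\psi(v')&\qquad\text{for }v\in S_y,\ v'\notin S_y,\label{e:y}\\
d(t_0,b)+\eta_y=d(a,u_0)+\xi_x&\qquad\text{if }S_x=T\text{ and }S_y=U.\label{e:xy}
\end{align}
Distances are lengths of fixed paths, so solutions are closed under nonnegative linear combinations. Every solution has $|\xi_x|\le d(a,t_0)$ and $|\eta_y|\le d(b,u_0)$.

There is a solution with positive weights. Indeed, positive weights exist because $O$ is outerplanar. If $v$ precedes $v'$ in the order, the paths $P_{t_0v'}$ and $P_{av}$ meet. Exchanging their ends gives $\varphi(v)\le\varphi(v')$. Let $\xi_x$ be the value of $\varphi$ at the first vertex outside $S_x$, and define $\eta_y$ symmetrically. Both sides of \eqref{e:xy} then equal $d(t_0,u_0)$.

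Cuts give further solutions. Let $I$ be a convex initial segment containing $t_0$ but not $a$, and let $\lambda\in[-1,1]$. Define $\sigma(I,\lambda)$ as follows. Edges leaving $I$ have weight $1$, and all others have weight $0$. Put $\xi_x=1$, $\lambda$ or $-1$ according as $S_x\supsetneq I$, $S_x=I$ or $S_x\subsetneq I$. If $I\ne T$, put $\eta_y=0$. If $I=T$, put $\eta_y=1$, $\lambda$ or $-1$ according as $S_y\supsetneq U$, $S_y=U$ or $S_y\subsetneq U$.

Here $\varphi$ is $-1$ on $I$ and $1$ elsewhere. Also $\psi=0$ if $I\ne T$, and $\psi=-\varphi$ if $I=T$. So \eqref{e:x} and \eqref{e:y} hold. Equation \eqref{e:xy} reads $1+0=0+1$ for $I\subsetneq T$, reads $\lambda=\lambda$ for $I=T$, and reads $0+0=1-1$ for $I\supsetneq T$. Thus $\sigma(I,\lambda)$ is a solution. Interchanging the two halves of the graph gives symmetric solutions.

Add to the positive solution both solutions $\sigma(S_x,0)$ and their two symmetric counterparts. We now have
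\begin{equation}\label{e:strict}
|\xi_x|<d(a,t_0),\qquad |\eta_y|<d(b,u_0)
\end{equation}
for all twins, and adding further solutions preserves this.

Next we control the vector $(\xi_{x_1}+\xi_{x_2},\,\eta_{y_1}+\eta_{y_2})$. For $\sigma(I_0,1)$ it is $(2,0)$, and symmetrically we obtain $(0,2)$. Let $S$ be the larger of the sets $S_x$, and $S'$ the larger of the sets $S_y$. Then $\sigma(S,-1)$ gives $(-2,c)$, where $c=0$ unless $S=T$. Its counterpart gives $(c',-2)$, where $c'=0$ unless $S'=U$. If $S=T$ and $S'=U$, then $c=-2$. In every case some nonnegative combination has two negative coordinates. So these vectors generate the whole plane as a cone, and we may arrange that
\begin{equation}\label{e:zero}
\xi_{x_1}+\xi_{x_2}=\eta_{y_1}+\eta_{y_2}=0.
\end{equation}

\medskip\noindent\emph{Step 3: restoring the twins.}
Discard the added edges, and put
\[
w(xa),\,w(xt_0)=\frac{d(a,t_0)\pm\xi_x}{2},\qquad
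w(yb),\,w(yu_0)=\frac{d(b,u_0)\pm\eta_y}{2},
\]
with the plus sign for the first edge of each pair. These weights are positive by \eqref{e:strict}. Distances and lengths of chosen paths between vertices of $O$ are unchanged. By \eqref{e:x} and \eqref{e:y}, chosen paths from a twin to $O$ are shortest. The path $P_{x_1x_2}$ is induced, so it is $x_1ax_2$ or $x_1t_0x_2$. Both are shortest by \eqref{e:zero}. The same holds for $y_1,y_2$.

Finally, consider a pair $x,y$. For $\alpha\in\{a,t_0\}$ and $\beta\in\{b,u_0\}$, write
\[
[\alpha,\beta]=w(x\alpha)+d(\alpha,\beta)+w(\beta y).
\]
We must show that the pair $(\alpha,\beta)$ used by $P_{xy}$ minimizes this quantity. By \eqref{e:x} and \eqref{e:y}, changing one coordinate does not decrease it. Every $t_0u_0$-path contains $a$ or $b$. So the induced path $P_{xy}$ does not use $(t_0,u_0)$, and $[t_0,u_0]\ge\min\{[a,u_0],[t_0,b]\}$. This settles the case in which it uses $(a,b)$.

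By symmetry we may now assume that it uses $(t_0,b)$, so that $b\in S_x$ and $t_0\notin S_y$. If $u_0\in S_x$, then $[a,u_0]\ge[t_0,u_0]\ge[t_0,b]$. If $a\notin S_y$, then $[a,u_0]\ge[a,b]\ge[t_0,b]$. Otherwise $S_x=T$ and $S_y=U$, and \eqref{e:xy} gives $[a,u_0]=[t_0,b]$. Hence $\mathcal P$ is metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:girth}]
Propositions~\ref{p:CL} and~\ref{p:pos} show that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). Passing to a block, we may suppose that $G$ is $2$-connected.

Call an induced subgraph $H$ \emph{closed} if, for each component of $G-H$, its neighbors in $H$ are the two ends of an edge. Since $G$ is $2$-connected and triangle-free, a $2$-connected $H$ is closed unless some component has two nonadjacent neighbors in $H$. Let $H_0$ be an induced $V_{p,q}$ if there is one, otherwise an induced theta if there is one, and otherwise a hole. By Lemmas~\ref{l:basic}(a), \ref{l:wide} and~\ref{l:ears}, $H_0$ is closed.

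Suppose that $H_i\ne G$ is closed. Take a component $D$ of $G-H_i$, attached to the edge $e=xy$. A shortest $xy$-path with nonempty interior in $D$ is an ear $R$ on $e$. Put $H_{i+1}=H_i\cup R$.

No earlier ear was added on $e$. Otherwise take that ear, the ear $R$, and a hole through $e$ that was present before either was added. After deleting $e$, they form a theta with arms of length at least $4$, whose only chord joins the poles. No critical path of $Z_{15}$ contains both poles, so this is a clean copy.

We next show that $H_{i+1}$ is closed. Components of $D-R$ have all their neighbors on the hole $R+e$. If one has two nonadjacent neighbors, Lemma~\ref{l:wide} extends this hole to an induced theta $\Theta'$ inside $D\cup\{x,y\}$. In particular, $H_0$ is a theta or some $V_{p,q}$. Trace $e$ back through the construction to obtain edges $e_1,\dots,e_r=e$, where $e_1\in H_0$ and $e_{j+1}$ lies in the ear on $e_j$. Let $\Theta\subseteq H_0$ be an induced theta containing $e_1$. The union of $\Theta$, $\Theta'$ and the ears on $e_1,\dots,e_{r-1}$ is induced. Deleting $e_1,\dots,e_r$ from it leaves a bracelet. Its cycles consist of the two arms of $\Theta$ that avoid $e_1$ and the two arms of $\Theta'$ that avoid $e_r$. Each $e_j$ joins the two rails, contrary to Lemma~\ref{l:basic}(b).

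Thus $G$ is built from $H_0$ by adding ears on distinct edges. Delete these edges in reverse order. Each is compliant when deleted, and the result is a subdivision of $H_0$. By Lemma~\ref{l:basic}(c) and (d), no edge has been subdivided in $\Theta_{3,3,3}$, in the short arm of $\Theta_{2,b,c}$, or in the pentagon of $V_{p,q}$. This proves (iii).
\end{proof}

For the last theorem we use the following consequence of a theorem of Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl on graphs without strong blocks.

\begin{proposition}[\cite{AACHS}]\label{p:wall}
For every $n$, a graph of sufficiently large treewidth contains a subdivision of $K_n$ as a subgraph, or contains as an induced subgraph a subdivision of the $n\times n$ wall or the line graph of such a subdivision.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:tw}]
Take $q$ from Lemma~\ref{l:many}, take $r$ large in terms of $t$, and then take $n$ large. Suppose that $G$ is neighborly metrizable, has no $K_{t,t}$ subgraph, and has sufficiently large treewidth. A large subdivided wall has an induced copy of $Z_{15}$, and its line graph has an induced copy of $Z_4$. So Proposition~\ref{p:wall} gives a subdivision of $K_n$.

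By Ramsey's theorem, $r$ of its branch vertices, say $b_1,\dots,b_r$, are independent. Any two are joined by $n-1$ internally disjoint paths, which we may take to be induced. By Lemma~\ref{l:many}, at least $n-q$ of these have length $2$. Hence we can choose distinct common neighbors $s_{ij}$ for all pairs $b_i,b_j$.

We finish with a standard Ramsey argument (compare \cite{Dv}). Pass to a large set of indices on which adjacency among the $b_i$ and $s_{ij}$ depends only on the relative order of their indices. Suppose that there is an edge other than those of the form $b_is_{ij}$ and $b_js_{ij}$. Each of its ends has an index that the other lacks. Spacing out the indices and varying these two over $t$ values each produces a $K_{t,t}$. So there is no such edge. Any four indices now give an induced $K_4$ with every edge subdivided. This is a clean copy of $Z_9$, a contradiction.
\end{proof}

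\section{Open Questions}
The constant in Theorem~\ref{t:main} comes from pigeonhole arguments and the size of the forbidden topological minors. We have not computed it.

\begin{open}
What is the least $k$ for which Theorem~\ref{t:main} holds?
\end{open}

The characterization of all neighborly metrizable graphs remains open. The proof of Theorem~\ref{t:sharp}, with one spoke at each of $a$ and $b$, shows that two $4$-cycles already suffice to separate this class from the metrizable graphs.

\begin{open}
Which triangle-free graphs are neighborly metrizable?
\end{open}

Theorem~\ref{t:tw} may have a counterpart for dense graphs.

\begin{open}
Do neighborly metrizable graphs have bounded clique-width?
\end{open}

\appendix
\section{Certificates of non-metrizability}
These certificates are due to \cite{CL,CCL}, and $Z_i$ is Graph $i$ of \cite{CCL}. A string of digits denotes a walk. In each pair $P/Q$, the path $P$ is critical and $Q$ is a rival with the same ends. Adding the inequalities $w(P)\le w(Q)$ gives $2w(e)\le0$ for the edge $e$ in the last column. The system consists of all edges, the critical paths, the further paths listed, and their subpaths.

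\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{3.1cm}|p{6cm}|p{2.6cm}|l}
&Graph&Critical path/rival&Further paths&$e$\\\hline
$Z_1$&132, 142, 152, 1672&325/315, 415/425, 4276/416, 3167/327&132, 314, 516, 527&67\\
$Z_2$&123451, 163, 174&2345/215, 6347/617, 216/236, 517/547&163, 174, 217, 5436&34\\
$Z_3$&174, 15, 16, 24, 25, 26, 34, 35, 36&263/243, 516/536, 1742/162, 5347/517&163, 436, 617&47\\
$Z_4$&2362, 4574, 215, 34, 67&1234/154, 2157/267, 5126/576, 367/347, 476/436, 345/3215&none&12\\
$Z_6$&12345671, 18, 38, 68&5438/568, 218/238, 768/718, 17654/1234, 23456/2176, 3217/34567&none&45\\
$Z_9$&123, 154, 386, 476, 16, 34&7438/768, 2345/215, 5168/5438, 2167/2347&1543, 4516, 2168, 386, 547&16\\
$Z_{13}$&12381, 56795, 17, 345&23456/2176, 83459/8179, 43817/4567, 1765/18345, 218/238, 679/659&2179, 6718&34\\
$Z_{14}$&12345671, 386, 297&12345/1765, 45679/4329, 1768/1238, 8329/8679&129, 2976, 3297, 386, 4568&45\\
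$Z_{15}$&1342, 1562, 17892&62987/6517, 43178/4298, 51789/5629, 4265/4315, 3156/3426, 3429/31789&17892&78
\end{tabular}
\end{center}

\end{document}
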